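\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}

\title[Sharp bounds for the toric lifting property]{Sharp bounds for the toric lifting property of pseudomanifolds and polytopal spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $K$ be an $(n-1)$-dimensional pseudomanifold on $[m]$.
We prove, without a computer, that if $m\le n+4$, then every subgroup of $\Z_2^m$ acting freely on the real moment-angle complex of $K$ comes from a subtorus acting freely on the moment-angle complex.
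We also show that this fails for $m=n+5$.
For polytopal spheres, we find the least dimension and the least rank in which lifting fails.
For every $n\ge4$, some simple $n$-polytope supports a small cover but no quasitoric manifold.
Moreover, there are polytopal spheres with Buchstaber number $3$ and arbitrarily large real Buchstaber number.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
For an $(n-1)$-dimensional simplicial complex $K$ on $[m]=\{1,\dots,m\}$, the \emph{moment-angle complex} and the \emph{real moment-angle complex} are
$$
\cZ_K=\bigcup_{\sigma\in K}(D^2)^\sigma\times(S^1)^{[m]\setminus\sigma}
\quad\text{and}\quad
\R\cZ_K=\bigcup_{\sigma\in K}(D^1)^\sigma\times(S^0)^{[m]\setminus\sigma}.
$$
The torus $T^m$ acts coordinatewise on the first, and its $2$-torsion subgroup $\Z_2^m$ acts on the second. Here $\Z_q=\Z/q\Z$.
The largest dimension of a freely acting subtorus is the \emph{Buchstaber number} $s(K)$, and the largest rank of a freely acting subgroup of $\Z_2^m$ is the \emph{real Buchstaber number} $s_\R(K)$.
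They satisfy $s(K)\le s_\R(K)\le m-n$, and $m-n$ is called the \emph{Picard number} of $K$.
We say that a subgroup of $\Z_2^m$ \emph{lifts} if it is the $2$-torsion of a subtorus acting freely on $\cZ_K$.

\begin{problem}\label{problem}
For which $K$ does every subgroup of $\Z_2^m$ acting freely on $\R\cZ_K$ lift?
\end{problem}

For spheres and subgroups of rank $m-n$, this is L\"u's \emph{toric lifting problem}; see \cite{CP}.
If $K$ is polytopal, it asks whether every small cover over the dual simple polytope is the real part of a quasitoric manifold \cite{DJ}.
The answer is known to be positive for $n\le3$; see \cite[Proposition~2.17]{Hasui}.

Choi, Jang, and Vall\'ee \cite{CJV} proved that every freely acting subgroup lifts if $K$ is a PL~sphere with $m\le n+4$.
Their proof combines toric wedge induction with a computer classification of $3153$ seeds.
Choi, Guan, Jang, and L\"u \cite{CGJL} solved the lifting problem positively for several classes of $3$-spheres, including those with at most $20$ vertices.
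In the other direction, Ayzenberg \cite{Ayz} found a complex with $s(K)<s_\R(K)$, and Shen \cite{Shen} studied the size of the difference for universal complexes.
Recently, Choi and Jang \cite{CJ} gave the first counterexample among spheres.
It is polytopal, with $n=90\cdot41^{30}+26$.

Our main theorem extends the theorem of \cite{CJV} to a class in which the bound $n+4$ is optimal.
A pure complex is a \emph{weak pseudomanifold} if each face of codimension one lies in exactly two facets.
It is a \emph{pseudomanifold} if, in addition, the adjacency graph of its facets is connected.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item If $K$ is an $(n-1)$-dimensional weak pseudomanifold with $m\le n+4$ vertices, then every subgroup of $\Z_2^m$ acting freely on $\R\cZ_K$ lifts.
\item There is an orientable pseudomanifold $K$ with $m=n+5$, $s(K)=3$, and $s_\R(K)\ge4$.
\end{enumerate}
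\end{theorem}

We then strengthen the counterexample of \cite{CJ} in two ways.
The first settles the lifting problem in every dimension, and in particular for $3$-spheres.

\begin{theorem}\label{thm:dim}
For every $n\ge4$, there is a polytopal $(n-1)$-sphere with a mod~$2$ characteristic map but no mod~$3$ characteristic map.
Hence the toric lifting problem has a positive answer for all simple $n$-polytopes if and only if $n\le3$.
\end{theorem}

The second concerns the rank $r$ of the subgroup.
Freely acting subgroups of rank $r\le3$ always lift \cite[Theorem~2.2]{CJV}, so $s(K)\ge\min(s_\R(K),3)$.
No better bound in terms of $s_\R(K)$ holds, even for polytopal spheres.

\begin{theorem}\label{thm:rank}
For all $r\ge4$ and $p\ge2^r$, there is a polytopal sphere $K$ of Picard number $p$ with $s(K)=3$ and $s_\R(K)\ge r$.
\end{theorem}

Thus the conclusion of \cite{CJV} fails for spheres of every Picard number $p\ge16$.
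The example in Theorem~\ref{thm:main}(2) is obtained from a sphere by identifying faces, and we do not decide Problem~\ref{problem} for PL~spheres with $5\le p\le15$.

Section~\ref{sec:prelim} translates the problem into linear algebra.
Section~\ref{sec:four} proves Theorem~\ref{thm:main}(1).
Section~\ref{sec:mod3} develops the mod~$3$ obstruction behind all three constructions.
Sections~\ref{sec:five}, \ref{sec:dim}, and \ref{sec:rank} prove Theorems~\ref{thm:main}(2), \ref{thm:dim}, and \ref{thm:rank}, respectively, and are independent of each other.

\section{Preliminaries}\label{sec:prelim}
Let $K$ be pure of dimension $n-1$ on $[m]$.
A \emph{mod~$q$ characteristic map} is a map $[m]\to\Z_q^n$ sending each facet to a basis.
Integral characteristic maps are defined likewise, and they reduce to mod~$q$ ones.
A \emph{cofacet} is the complement of a facet.
Note that $K$ is a weak pseudomanifold if and only if
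\begin{equation}\label{eq:pm}
\text{every $(m-n+1)$-subset of $[m]$ contains exactly $0$ or $2$ cofacets.}
\end{equation}

Let $M$ be a free module of rank $r$ over $\Z$ or $\Z_q$.
A \emph{dual map of rank $r$} is a map $\mu\colon[m]\to M$ such that the image of each cofacet generates $M$.
After choosing a basis of $M$, we regard the values of $\mu$ as the rows of an $m\times r$ matrix.

\begin{proposition}[{\cite{BP}, \cite[Section~2]{CJV}}]\label{prop:dual}
The freely acting $r$-dimensional subtori of $T^m$ are those generated by the columns of integral dual maps of rank $r$.
The freely acting rank $r$ subgroups of $\Z_2^m$ are those generated by the columns of mod~$2$ dual maps of rank $r$.
Taking $2$-torsion corresponds to reduction mod~$2$.
Every freely acting subgroup of rank at most $3$ lifts.
\end{proposition}

The last assertion holds because an odd determinant of a $\{0,1\}$-matrix of size at most $3$ is $\pm1$.

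We write $\PP(V)$ for the projective space of a vector space $V$.
Over $\Z_2$, its points are the nonzero vectors and its lines are the triples $\{a,b,a+b\}$.
Put $\Pi=\PP(\Z_3^4)$.
This space has $40$ points and $40$ planes.
Each point lies on $13$ planes, and each line lies on $4$ planes.

\begin{lemma}\label{lem:color}
Suppose that $s_\R(K)\ge3$ and that every map $c\colon[m]\to\Pi$ sends some cofacet into a plane.
Then $s(K)=3$.
\end{lemma}
\begin{proof}
Proposition~\ref{prop:dual} gives $s(K)\ge3$.
If $s(K)\ge4$, reduce an integral dual map of rank $4$ mod~$3$, and replace any zero values by nonzero vectors.
The resulting map to $\Pi$ sends no cofacet into a plane.
\end{proof}

\section{The case $m\le n+4$}\label{sec:four}
As in \cite[Section~6]{CJV}, we lift all points of $\PP(\Z_2^4)$ at once and arrange that the cofacets avoid the bases that lift badly.
We replace the $\{0,1\}$-lift used there by one whose bad bases involve only six points.
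The following lemma also recovers the fact, proved in \cite{CGJL}, that any $13$ points admit a lift with no bad basis.

\begin{lemma}\label{lem:skew}
Let $\ell_1,\ell_2$ be disjoint lines of $\PP(\Z_2^4)$.
There are a lattice $\Lambda$ with $\Lambda/2\Lambda\cong\Z_2^4$ and lifts of the $15$ points to $\Lambda$ such that every basis not contained in $\ell_1\cup\ell_2$ lifts to a basis of $\Lambda$.
\end{lemma}
\begin{proof}
Let $L\cong\Z^4$ be generated by $p_i,q_i$ $(i\in\Z_3)$ subject to $\sum p_i=\sum q_i=0$.
Identify $L/2L$ with $\Z_2^4$ so that the $p_i$ reduce to the points of $\ell_1$ and the $q_i$ to those of $\ell_2$.
Let $\Lambda$ be the kernel of the homomorphism $L\to\Z_3$ given by $p_i\mapsto1$ and $q_i\mapsto-1$.
Its index is odd, so $\Lambda/2\Lambda=L/2L$.
The vectors
$$
p_{i+1}-p_{i+2},\qquad q_{j+1}-q_{j+2},\qquad p_i+q_j\qquad(i,j\in\Z_3)
$$
generate $\Lambda$. They lift the points of $\ell_1$, the points of $\ell_2$, and the nine other points, respectively.

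Let $B\not\subset\ell_1\cup\ell_2$ be a basis.
After shifting the indices $i$ and $j$, we may assume that its lift contains the primitive vector $p_0+q_0$.
The linear map $L\otimes\R\to\R^3$ given by
$$
p_0\mapsto\tfrac23e_3,\qquad p_1,p_2\mapsto\pm e_1-\tfrac13e_3,\qquad
q_0\mapsto-\tfrac23e_3,\qquad q_1,q_2\mapsto\pm e_2+\tfrac13e_3
$$
has kernel $\R(p_0+q_0)$.
It sends two of the other fourteen lifts to $2e_1$ and $2e_2$, and the remaining twelve to vectors $\pm e_k\pm e_l$ with $k\ne l$.
It therefore identifies $\Lambda/\Z(p_0+q_0)$ with the lattice of integer vectors with even coordinate sum, whose covolume is $2$.
By Hadamard's inequality, the determinant of the lift of $B$ with respect to $\Lambda$ has absolute value at most $\frac12\cdot2\cdot2\cdot\sqrt2<3$.
It is odd, so it equals $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Proposition~\ref{prop:dual}, we may assume that $m=n+4$ and that the subgroup is given by a dual map $\mu\colon[m]\to\Z_2^4$.
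Let $E$ be the image of $\mu$, and let $\cB$ be the set of images of cofacets.
Each member of $\cB$ is a basis.

If $C$ is a cofacet and $j\notin C$, then $C\cup\{j\}$ contains a second cofacet by \eqref{eq:pm}.
This shows that $0\notin E$.
It also shows that if $\mu(j)=\mu(i)$ with $i\in C$, then $(C\setminus\{i\})\cup\{j\}$ is a cofacet, because no cofacet contains both $i$ and $j$.
Hence a $4$-subset of $[m]$ is a cofacet if and only if its image lies in $\cB$.
Consequently,
\begin{equation}\label{eq:E}
\text{every $5$-subset of $E$ contains exactly $0$ or $2$ members of $\cB$.}
\end{equation}

By Lemma~\ref{lem:skew}, it suffices to find disjoint lines whose union contains no member of $\cB$.
If $|E|\le13$, take $\ell_1$ through two points outside $E$.
So let $|E|\ge14$, and suppose that there is no such pair.
We count $\cB$ in two ways.

A \emph{frame} consists of a basis and the sum of its four vectors.
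Each of the $840$ bases lies in exactly one frame, and each frame contains five bases.
So there are $168$ frames, and each point lies in $56$ of them.
A frame contains at most two members of $\cB$, and at most one if it is not contained in $E$.

There are $35\cdot16/2=280$ unordered pairs of disjoint lines.
Each basis lies in the union of exactly three pairs, and each point lies in the union of $280\cdot6/15=112$ pairs.
The bases in $\ell_1\cup\ell_2$ form a $3\times3$ array, indexed by the two omitted points.
If $\ell_1\cup\ell_2\subset E$, then each row and column has $0$ or $2$ members of $\cB$ by \eqref{eq:E}, so the array has at least four.
If one of the six points is outside $E$, the array has exactly two.

For $|E|=15$ we obtain
$$
1120=4\cdot280\le3|\cB|\le3\cdot2\cdot168=1008,
$$
and for $|E|=14$ we obtain
$$
896=4\cdot168+2\cdot112\le3|\cB|\le3(2\cdot112+56)=840.
$$
Both are impossible.
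\end{proof}

\section{The mod~$3$ obstruction}\label{sec:mod3}
Consider a map from a projective space over $\Z_2$ to one of the same dimension over $\Z_3$.
A line is \emph{broken} if its image is not contained in a line.
A point is \emph{regular} if every basis containing it is sent to a basis.
The map \emph{preserves bases} if all points are regular.

\begin{lemma}\label{lem:fano}
Let $\gamma\colon\PP(\Z_2^3)\to\PP(\Z_3^3)$ preserve bases.
\begin{enumerate}
\item Exactly one line is broken.
\item If $\gamma'$ also preserves bases and differs from $\gamma$ at exactly one point $b$, then the broken lines of $\gamma$ and $\gamma'$ are distinct, and both contain $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\gamma$ is injective, every collinear triple in its image comes from a line, and no four image points are collinear.
The four lines through an image point cover the other six image points, so at least two of them contain three image points.
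Thus each point lies on at most one broken line.
Since any two lines meet, at most one is broken.
At least one is broken, because the Fano matroid is representable only in characteristic $2$ \cite[Proposition~6.4.8]{Oxley}.

If (2) fails, then two lines through $b$ are unbroken for both maps.
The images of their other points span two distinct lines, and both $\gamma(b)$ and $\gamma'(b)$ equal the intersection point.
\end{proof}

Part (2) of the next lemma is known; see \cite{Ayz,BVV,CJ}.
We include a short proof.
Part (3) is needed only in Section~\ref{sec:rank}.

\begin{lemma}\label{lem:obstruction}
Let $c\colon\PP(\Z_2^4)\to\Pi$ be any map.
\begin{enumerate}
\item A regular point lies on at most one broken line.
\item Some basis is sent into a plane.
\item Let $\varphi$ be a plane of $\Pi$ such that all points outside $I=c^{-1}(\varphi)$ are regular. Then $|I|\le7$ or $|I|\ge14$.
\end{enumerate}
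\end{lemma}
\begin{proof}
(1) Let $a$ be regular.
Choose a point other than $a$ on each of the seven lines through $a$, and project its image from $c(a)$.
Every such choice gives a map $\PP(\Z_2^4/\langle a\rangle)\to\PP(\Z_3^3)$ preserving bases.
A line through $a$ is broken exactly when its two choices give different values.
Suppose that this happens for two lines.
By Lemma~\ref{lem:fano}(2), the broken line of every one of these maps passes through the two corresponding points.
So all the maps have the same broken line, contrary to the same lemma.

(2) Suppose that all points are regular. Then $c$ is injective.
By (1), a plane $H$ of $\PP(\Z_2^4)$ contains at most one broken line.
Choose $b\in H$ on no broken line of $H$.
The images of two lines of $H$ through $b$ span a plane $\psi$.
The third line through $b$ has a point $d\ne b$ on no broken line of $H$.
Another line of $H$ through $d$ meets the first two lines in distinct points, so $c(d)\in\psi$, and then $c(b+d)\in\psi$.
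Thus every plane is sent into a plane.

By Lemma~\ref{lem:fano}(1), there is a broken line $\ell$.
The three planes containing $\ell$ cover $\PP(\Z_2^4)$, and all are sent into the plane spanned by $c(\ell)$.
This is a contradiction.

(3) Let $O$ be the complement of $I$, and suppose that it has two distinct points $a,a'$.
Consider the six lines $\{a,b,a+b\}$ avoiding $a'$.
Regularity of $a'$ gives $c(b)\ne c(a+b)$.
If such a line is unbroken, then $b$ and $a+b$ cannot both lie in $I$, since $c(a)\notin\varphi$.
By (1), at least five of the six lines are unbroken, so $|O|\ge7$.

It remains to exclude $|O|=7$ and $|I|=8$.
In this case, every independent subset of $I$ with two or three elements extends to a basis meeting $O$.
So $c$ is injective on $I$, every collinear triple in $c(I)$ comes from a line, and no four points of $c(I)$ are collinear.
For $b\in I$, the four lines of $\varphi$ through $c(b)$ therefore contain $2,2,2,1$ further points of $c(I)$.
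Hence there is at most one $b'\in I$ with $b+b'\in O$, and at most four pairs in $I$ have their sum in $O$.
However, each of the seven points of $O$ is such a sum, since the seven lines through it cover the eight points of $I$.
\end{proof}

\section{The case $m=n+5$}\label{sec:five}
A \emph{combinatorial line} over a finite alphabet $\Sigma$ is a map $L\colon\Sigma\to\Sigma^N$ each of whose coordinates is constant or the identity, with at least one being the identity.
The Hales--Jewett theorem \cite{HJ} states that, given $\Sigma$ and $k$, there is an $N$ such that every $k$-coloring of $\Sigma^N$ is constant on some combinatorial line.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $\Sigma$ be the set of pairs $(B,a)$, where $B$ is a basis of $\Z_2^4$ and $a\in B$.
Take $N$ as above for $k=40^{15}$.
For each basis $B$ and each combinatorial line $L$, define a \emph{block}
$$
e(B,L)=\{(a,L(B,a))\mid a\in B\}\subset\PP(\Z_2^4)\times\Sigma^N.
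$$
Call the elements of blocks \emph{old vertices}, and label them by $\mu(a,u)=a$.
Two distinct words on a combinatorial line determine the line and the two letters.
Hence distinct blocks share at most one vertex.

Write the blocks one after another, inserting at least six \emph{new vertices} between consecutive blocks. Each new vertex is used only once.
This gives a sequence $v_1,v_2,\dots,v_t$.
We choose the number and the labels of the new vertices so that every \emph{window} $w_i=\{v_i,\dots,v_{i+3}\}$ is labeled by a basis.
This is possible because the two moves
$$
(a_1,a_2,a_3,a_4)\mapsto(a_2,a_3,a_4,a_1),\qquad
(a_1,a_2,a_3,a_4)\mapsto(a_2,a_3,a_4,a_1+a_2)
$$
generate the finite group $GL(4,\Z_2)$, and so connect any two ordered bases by arbitrarily long sequences of moves.

Equal entries of the sequence are at distance at least $7$, and each pair of vertices occurs at distance at most $3$ in at most one place.
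Therefore
\begin{equation}\label{eq:windows}
|w_i\cap w_j|\ge2\quad\Longrightarrow\quad|i-j|\le2.
\end{equation}
In particular, the $5$-sets containing more than one window are exactly the sets $w_i\cup w_{i+1}$.
Identify the set of all vertices with $[m]$, and put $n=m-5$.
Let $K$ be the complex whose cofacets are the $5$-sets containing exactly one window.

Let $X$ be a $6$-set containing a window.
Any two windows in $X$ share at least two vertices.
By \eqref{eq:windows} and the inclusion $w_{i+1}\subset w_i\cup w_{i+2}$, the windows in $X$ are one, two, or three consecutive ones.
Their complements in $X$ are the edges of a path, and $X\setminus\{x\}$ is a cofacet exactly when $x$ is an end of this path.
Thus \eqref{eq:pm} holds.

Glue disjoint copies of the $n$-simplices $[m]\setminus w_i$ in order along the faces $[m]\setminus(w_i\cup w_{i+1})$.
The result is a stacked ball.
Its boundary sphere maps to $K$ by a nondegenerate simplicial map that is bijective on facets.
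So the adjacency graph of $K$ is connected, and the image of the fundamental cycle orients $K$.

Every cofacet contains a window, so $\mu$ is a dual map and $s_\R(K)\ge4$.
Now let $c\colon[m]\to\Pi$ be any map, extended arbitrarily to $\PP(\Z_2^4)\times\Sigma^N$.
Color each word $u$ by the map $a\mapsto c(a,u)$.
On some combinatorial line $L$, this map is independent of $u$.
By Lemma~\ref{lem:obstruction}(2), there is a basis $B$ such that $c(e(B,L))$ lies in a plane.
Choose $a\in B$ and another basis $B'$ containing $a$, and put $y=(a,L(B',a))$.
Then $y\notin e(B,L)$, while $c(y)\in c(e(B,L))$.
The $5$-set $e(B,L)\cup\{y\}$ contains a window and no new vertex, so it is a cofacet.
It is sent into a plane, and Lemma~\ref{lem:color} gives $s(K)=3$.
\end{proof}

\section{The case $n=4$}\label{sec:dim}
Like Choi and Jang \cite{CJ}, we first find an obstruction among the facets of a labeled polytope, and then subdivide the other facets.
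Their starting point is a cyclic polytope of high dimension.
Ours comes from a planar point set.

\subsection{Empty rectangles}
Let $X\subset\R^2$ be a finite set with distinct $x$-coordinates and distinct $y$-coordinates.
A \emph{diamond} is a set of four points of $X$ whose axis-parallel bounding rectangle has each of them on a different side and contains no other point of $X$.
The next proof adapts the method of Chen, Pach, Szegedy, and Tardos \cite{CPST}, in which random coordinates are revealed one digit at a time.

\begin{lemma}\label{lem:diamond}
There are such a set $X$ and a labeling $\lambda\colon X\to\PP(\Z_2^4)$ with the following property.
For every map $c\colon X\to\Pi$, some diamond is labeled by a basis and is sent by $c$ into a plane.
\end{lemma}
\begin{proof}
Enumerate $\PP(\Z_2^4)$ as $a_0,\dots,a_{14}$, and put $T=4^{19}$.
The points of $X$ are indexed by pairs $(j,k)$ with $0\le j<4^T$ and $0\le k<15$.
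The point $(j,k)$ has label $a_k$ and $x$-coordinate $15j+k$.
We will assign to it a random word $y_1\cdots y_T\in\{0,1,2,3\}^T$.
Its $y$-coordinate is its position in the lexicographic order of these words, with ties broken by $x$.

A \emph{$t$-cell} is the set of points with given values of $\lfloor j/4^t\rfloor$ and $y_1,\dots,y_t$.
There are $4^T$ of them.
We maintain the condition that each $t$-cell has exactly one point with each label. This holds for $t=0$.
Suppose that $t<T$ digits have been chosen.
Group the $t$-cells into $4^{T-1}$ quadruples according to $\lfloor j/4^{t+1}\rfloor$ and $y_1,\dots,y_t$.
Independently for each quadruple and each label, assign the four values of $y_{t+1}$ to the four points with that label by a uniformly random bijection.
The condition then holds for $t+1$.

Fix a map $c$ from the index set to $\Pi$, and condition on the first $t$ digits.
Consider the leftmost cell of a quadruple.
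By Lemma~\ref{lem:obstruction}(2), it has four points that are labeled by a basis and sent into a plane.
Fix such points, and call them $b_1,b_2,b_3,b_4$ from left to right.
With probability $4^{-15}$, their next digits are $1,0,2,1$, respectively, and the other eleven points of the cell receive the digit $3$.

If this happens, then $b_2$ is the lowest of the four points and $b_3$ is the highest.
A point in their bounding rectangle has the same $\lfloor j/4^t\rfloor$ and the same first $t$ digits, and its next digit is at most $2$.
So it is one of the $b_i$, and the four points form a diamond.

These events are conditionally independent for different quadruples.
Multiplying over all $t$, we see that $c$ has no diamond of the required kind with probability at most $(1-4^{-15})^{T4^{T-1}}$.
The probability that this happens for some $c$ is at most
$$
40^{15\cdot4^T}(1-4^{-15})^{T4^{T-1}}\le\exp\bigl(4^T(15\ln40-64)\bigr)<1.
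$$
Hence some choice of the digits works for every $c$.
\end{proof}

\subsection{From rectangles to polytopes}
The following lemma is a case of the realization of Scarf complexes on convex polytopes \cite{BPS}.

\begin{lemma}\label{lem:scarf}
Suppose that $|X|\ge5$ and $X$ has a diamond.
There is a simplicial $4$-polytope, with vertices indexed by a subset of $X$, in which every diamond is a facet.
\end{lemma}
\begin{proof}
Send $(x,y)\in X$ to $(\tau^x,\tau^{-x},\tau^y,\tau^{-y})\in\R^4$.
Given a diamond, divide each of the four coordinates by its maximum on the diamond.
As $\tau\to\infty$, the four points tend to the four standard basis vectors.
So they span a hyperplane $\sum\alpha_iz_i=1$ with all $\alpha_i\to1$.
Every other point has positive coordinates, and one of them tends to infinity because the point lies outside the rectangle.
Thus, for large $\tau$, every diamond spans a hyperplane with all other points strictly on one side.
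A small generic perturbation keeps this property and makes the convex hull simplicial.
\end{proof}

\begin{lemma}[{Choi and Jang \cite[Lemma~2.5]{CJ}}]\label{lem:resolve}
Let $L$ be a polytopal $(n-1)$-sphere whose vertices are labeled by nonzero vectors of $\Z_2^n$.
There is a polytopal $(n-1)$-sphere $K$ with a mod~$2$ characteristic map such that every facet of $L$ labeled by a basis is a facet of $K$.
\end{lemma}
\begin{proof}
We recall their argument.
Lift the labels to integer vectors generically, so that all facet determinants are nonzero.
If one of these is even, choose a face $\sigma$ that is minimally dependent mod~$2$.
The sum of its vectors is $2^kw$, where $k\ge1$ and $w\not\equiv0\pmod2$.
Subdivide stellarly at $\sigma$, which preserves polytopality, and give the new vertex the vector $w$.
Each facet containing $\sigma$ is replaced by facets whose absolute determinants are $2^k$ times smaller.
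Facets with odd determinant are untouched.
So the process terminates, with all determinants odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Apply Lemmas~\ref{lem:scarf} and~\ref{lem:resolve} to the labeled set $X$ of Lemma~\ref{lem:diamond}.
We obtain a polytopal $3$-sphere $K$ with a mod~$2$ characteristic map, in which every diamond labeled by a basis is a facet.
A mod~$3$ characteristic map over $K$ would define a map $X\to\Pi$, chosen arbitrarily on points that are not vertices, sending none of these diamonds into a plane.
This contradicts Lemma~\ref{lem:diamond}.

For $n>4$, suspend $K$ a total of $n-4$ times.
The result is polytopal and has a mod~$2$ characteristic map.
It contains $K$ as the link of a face with $n-4$ vertices.
A mod~$3$ characteristic map, taken modulo the vectors of that face, would give one over $K$.
\end{proof}

\section{The case $r\ge4$}\label{sec:rank}
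Let $V=\Z_2^r$, and let $\Omega$ be the set of nonzero linear functionals on $V$.
For $a\in\PP(V)$, put $A_a=\{f\in\Omega\mid f(a)=1\}$.
A subset of $\Omega$ is \emph{admissible} if it lies in some $A_a$.

\subsection{An obstruction for admissible sets}
A \emph{system of rank $r$} consists of a point $c(S)\in\Pi$ for each admissible set $S$, a set of planes of $\Pi$ called \emph{positive}, and a \emph{value} $f_\varphi\in\Omega$ for each positive plane $\varphi$, subject to two conditions:
\begin{itemize}
\item[(P1)] if $\varphi$ is positive and $c(S)\in\varphi$, then $f_\varphi\notin S$;
\item[(P2)] if $S\cap S'=\varnothing$, then every plane containing $c(S)$ and $c(S')$ is positive.
\end{itemize}
We abbreviate $c(A_a)$ to $c(a)$, which defines a map $\PP(V)\to\Pi$.

\begin{lemma}\label{lem:regular}
Given a system, let $W\subset V$ be a $4$-dimensional subspace and let $a\in\PP(W)$.
If no positive plane through $c(a)$ has a value vanishing on $W$, then $a$ is regular for $c\colon\PP(W)\to\Pi$.
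\end{lemma}
\begin{proof}
Let $(a,b_1,b_2,b_3)$ be a basis of $W$, and let $S_i$ be either $A_{b_i}$ or $A_{b_i}\setminus A_a$ for $i=2,3$.
Then the points
\begin{equation}\label{eq:four}
c(A_a),\quad c(A_{b_1}\setminus A_a),\quad c(S_2),\quad c(S_3)
\end{equation}
are independent.
Indeed, a plane containing them is positive by (P2), and its value vanishes on $a,b_1,b_2,b_3$ by (P1).

Let $\pi$ denote projection from $c(a)$.
The set $A_b\setminus A_a$ depends only on the class $\bar b\in\PP(W/\langle a\rangle)$.
By \eqref{eq:four}, the map $\gamma(\bar b)=\pi(c(A_b\setminus A_a))$ preserves bases, and it still does so if one value $\gamma(\bar b)$ is replaced by $\pi(c(b))$.
Lemma~\ref{lem:fano} gives $\pi(c(b))=\gamma(\bar b)$ whenever $\bar b$ is off the broken line of $\gamma$.
Any basis containing $a$ can be ordered so that $\bar b_1$ is off this line.
Then \eqref{eq:four}, with $S_i=A_{b_i}$, shows that $c(a),c(b_1),c(b_2),c(b_3)$ are independent.
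\end{proof}

\begin{proposition}\label{prop:system}
There is no system of rank $r\ge4$.
\end{proposition}
\begin{proof}
For $r=4$, Lemma~\ref{lem:regular} makes every point regular, contrary to Lemma~\ref{lem:obstruction}(2).
Suppose that there is a system with $r\ge5$, and take $r$ minimal.

If some $v\in\Omega$ is not a value, we obtain a system on $W=\ker v$.
Namely, restrict the values to $W$, and assign to an admissible set $S$ for $W$ the point $c(\{f\in\Omega\mid f|_W\in S\})$.
Hence every element of $\Omega$ is a value.
This gives $2^r-1\le40$, so $r=5$.

For a plane $\varphi$, let $k_\varphi$ be the number of $a\in\PP(V)$ with $c(a)\in\varphi$.
At least $2\cdot31-40=22$ values belong to exactly one plane.
Let $\varphi$ be such a plane, and put $W=\ker f_\varphi$.
By (P1), the points counted by $k_\varphi$ lie in $\PP(W)$.
By Lemma~\ref{lem:regular}, the other points of $\PP(W)$ are regular.
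So $k_\varphi\le7$ or $k_\varphi\ge14$ by Lemma~\ref{lem:obstruction}(3), and
\begin{equation}\label{eq:lower}
\sum_\varphi(k_\varphi-10)^2\ge22\cdot9=198.
\end{equation}
Let $e$ be the number of unordered pairs of distinct points of $\PP(V)$ with the same image.
Counting incidences gives $\sum k_\varphi=31\cdot13$ and $\sum k_\varphi(k_\varphi-1)=31\cdot30\cdot4+18e$.
Therefore
\begin{equation}\label{eq:variance}
\sum_\varphi(k_\varphi-10)^2=63+18e.
\end{equation}
To reach a contradiction, it now suffices to show that $e\le3$.

For $a,b,b'\in\PP(V)$, take a plane through $c(a)$, $c(A_b)$, and $c(A_{b'}\setminus A_b)$.
It is positive, and its value vanishes on $b$, on $b'$, and on the fiber of $\PP(V)\to\Pi$ containing $a$.
Since $b$ and $b'$ are arbitrary, each fiber spans a subspace of dimension at most $2$.
So each fiber has at most three points.

Suppose that two distinct points $q=c(a)$ and $q'$ both have fibers with at least two points.
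By (P1), the positive planes through $q$ have at most $7$ values, and so do those through $q'$.
For each $b\in\PP(V)$, a plane through $q$, $q'$, and $c(A_b\setminus A_a)$ is positive, and its value vanishes on $b$.
Since two hyperplanes cannot cover $V$, the planes through both $q$ and $q'$ have at least three values.
Thus the $22$ planes through $q$ or $q'$ have at most $11$ values.
There are then at most $11+18<31$ values in total, which is impossible.

So at most one fiber has more than one point, and $e\le3$.
This is incompatible with \eqref{eq:lower} and \eqref{eq:variance}.
\end{proof}

\subsection{Construction by Gale diagrams}
We use Gale duality in the following form \cite[Section~5.4]{Grunbaum}.
Let $x_1,\dots,x_m\in\R^{p-1}$ be vectors such that any $p-1$ are linearly independent and every open linear half-space contains at least two.
Then there is a polytopal sphere of Picard number $p$ on $[m]$ in which a set $C\subset[m]$ contains a cofacet if and only if $0\in\operatorname{conv}\{x_i\mid i\in C\}$.

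\begin{proof}[Proof of Theorem~\ref{thm:rank}]
List all elements of $\Omega$ as $f_1,\dots,f_{p-1}$, with repetitions if $p>2^r$.
Let $U\subset\R^{p-1}$ be the open set of vectors $x$ with no zero coordinate for which
$$
S(x)=\{f_k\mid\text{the $k$th coordinate of $x$ is positive}\}
$$
is admissible.
The closure of $U$ contains all the vectors $\pm e_k$, so $U$ meets every open linear half-space.
Choose a dense sequence $x_1,x_2,\dots$ in $U$ with any $p-1$ terms linearly independent.
By compactness of the unit sphere, for all large $m$, every open linear half-space contains two of $x_1,\dots,x_m$.
Let $K_m$ be the corresponding polytopal sphere.

Choose $\mu(i)\in\PP(V)$ with $S(x_i)\subset A_{\mu(i)}$.
If $f_k$ vanishes on $\mu(C)$, then the $k$th coordinate of $x_i$ is negative for all $i\in C$, so $C$ is not a cofacet.
Hence $\mu$ is a dual map, and $s_\R(K_m)\ge r$.

Suppose that $s(K_m)\ne3$ for all large $m$.
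By Lemma~\ref{lem:color}, there are maps $c_m\colon[m]\to\Pi$ sending no cofacet into a plane.
For each plane $\varphi$, separation gives a unit vector $g_\varphi^m$ such that $\langle g_\varphi^m,x_i\rangle<0$ whenever $c_m(i)\in\varphi$.
Pass to a subsequence along which $g_\varphi^m\to g_\varphi$ for all $\varphi$.
For $q\in\Pi$, put
$$
D_q=\{x\in\R^{p-1}\mid\langle g_\varphi,x\rangle\le0\text{ for all planes }\varphi\ni q\}.
$$
For fixed $i$, the sequence $c_m(i)$ takes some value $q$ infinitely often, and then $x_i\in D_q$.
The $40$ sets $D_q$ are closed, so they cover $U$.

Let $k(\varphi)$ be the index of the first nonzero coordinate of $g_\varphi$.
Declare $\varphi$ positive if this coordinate is positive, and in that case put $f_\varphi=f_{k(\varphi)}$.
For an admissible set $S$, let $x_S\in U$ have $k$th coordinate $\varepsilon^k$ if $f_k\in S$, and $-\varepsilon^k$ otherwise.
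Fix $\varepsilon>0$ so small that every $\langle g_\varphi,x_S\rangle$ has the sign of its first nonzero term.
Choose $c(S)\in\Pi$ with $x_S\in D_{c(S)}$.

If $c(S)\in\varphi$, then $f_{k(\varphi)}\notin S$ when $\varphi$ is positive, and $f_{k(\varphi)}\in S$ when it is not.
The first statement is (P1), and the second implies (P2).
This contradicts Proposition~\ref{prop:system}.
Therefore $s(K_m)=3$ for some $m$.
\end{proof}

\end{document}
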